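\documentclass[11pt,letterpaper]{article}
\usepackage{fullpage,times,amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{proof}{\noindent\textbf{Proof.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\Asym}{\mbox{\textsc{Asym}}}
\newcommand{\Abs}{\mbox{\textsc{Abs}}}
\newcommand{\Sched}{\mbox{\textsc{Sched}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title{Tight bounds for online vector packing and scheduling with recourse}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This work concerns online vector bin packing and online vector scheduling in $d$ dimensions, when the algorithm may move packed items $s$ times each on average. Without moves, both problems have strong lower bounds, and one may hope that a little repacking removes them. We determine the best competitive ratio of both problems, up to an absolute constant factor, for every $d$ and every integer $s$.

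For bin packing the ratio is $\Theta((s+1)d^{1/(s+1)})$ as long as $s+1\le\ln d$, and $\Theta(1+\ln d/\ln(e(s+1)/\ln d))$ beyond that point. For scheduling on identical machines it is $\Theta(1+\log d/\log(s+\log d))$. Thus a constant ratio costs $d^{\Omega(1)}$ moves per item in both problems. Moreover, the known bound of $\log d/\log\log d$ for scheduling cannot be beaten even with recourse that is polylogarithmic in the number of items. The lower bounds hold for randomized algorithms and, for bin packing, in the asymptotic sense.
\end{abstract}

\section{Introduction}

Our subject is the vector packing problem (VP) \cite{GGJY,ACKS,BEL} when packed items can be moved. An input of dimension $d\ge2$ is a sequence of items, each a non-zero rational vector in $[0,1]^d$. The \emph{load} of a set of items is the largest component of their sum. In VP the items must be partitioned into bins of load at most $1$, and the cost is the number of non-empty bins. In vector scheduling (VS) \cite{CK,IKKP} there is a given number $m$ of bins, called machines. Loads are not restricted, and the cost is the largest load, called the makespan.

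An online algorithm sees one item at a time and must hold a solution after each arrival. We allow it to respond to an arrival by also \emph{moving} earlier items to other bins. It has \emph{recourse} $s$ if, on every input with $n$ items, it makes at most $sn$ moves in expectation. The standard online model is the case $s=0$. Let $OPT$ be the optimal offline cost. The absolute competitive ratio is the supremum, over all inputs, of the expected cost divided by $OPT$. The asymptotic competitive ratio is the limit, as $K\to\infty$, of the same supremum over inputs with $OPT\ge K$. Inputs do not depend on the random choices of the algorithm, and running time is not restricted.

Let $\Asym(d,s)$ be the infimum of the asymptotic ratios of randomized algorithms for VP with recourse $s$. For an integer $s$, let $\Abs(d,s)$ be the infimum of the absolute ratios of deterministic algorithms for VP that move no item more than $s$ times. Then $\Asym(d,s)\le\Abs(d,s)$. Let $\Sched(d,s)$ be the infimum of the absolute ratios of randomized algorithms for VS with recourse $s$, in the worst case over $m$. All three are non-decreasing in $d$, since vectors can be padded with zeros.

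Our first result is that for all integers $d\ge2$ and $s\ge0$, both $\Asym(d,s)$ and $\Abs(d,s)$ are within an absolute constant factor of
\[
\rho(d,s)=\begin{cases}(s+1)\,d^{1/(s+1)}&\text{if } s+1\le\ln d,\\[4pt]
1+\dfrac{\ln d}{\ln\big(e(s+1)/\ln d\big)}&\text{otherwise.}\end{cases}
\]
The algorithm is given in Section \ref{sec:blocks}, and the lower bound in Section \ref{sec:vp}. Only whole moves help: for a fixed real $s$ we obtain $\Asym(d,s)=\Theta(d^{1/(\lfloor s\rfloor+1)})$. So $0.99$ moves per item leave the ratio linear in $d$, one move brings it to $\sqrt d$, and two moves to $d^{1/3}$. The same bounds hold if moves are charged by the size of the item. In Section \ref{sec:dep} we show that with this charge, and for fixed non-integer $s$, they remain tight when items may also depart.

Our second result, proved in Section \ref{sec:vs}, is that
\[
\Sched(d,s)=\Theta\Big(1+\frac{\log d}{\log(s+\log d)}\Big).
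\]
The hard inputs consist of $0/1$ vectors, and they are short enough to give bounds in terms of $n$. Recourse polylogarithmic in $n$, $m$ and $d$ does not improve the order of the ratio $\log d/\log\log d$, which is achievable with no moves at all. A constant ratio requires recourse $n^{\Omega(1/\log\log n)}$.

Next, we compare these results with the literature. For VP without recourse, First Fit has asymptotic ratio $d+0.7$ \cite{GGJY}. Azar et al.\ \cite{ACKS} derived a nearly linear lower bound on the absolute ratio from online graph coloring \cite{HS}. Balogh, Epstein and Levin \cite{BEL} and Bansal and Cohen \cite{BC} carried it over to the asymptotic ratio, where the bound is $\Omega(d/\log^2d)$; see also \cite{BCEL}. Our bound has no logarithmic loss, and it persists for every fixed $s<1$. For VS without recourse, Im et al.\ \cite{IKKP} proved that the best ratio is $\Theta(\log d/\log\log d)$, and Azar, Cohen and Panigrahi \cite{ACP} extended the lower bound to randomized algorithms.

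For one-dimensional items, limited repacking is very powerful. A migration factor depending only on $\eps$ gives ratio $1+\eps$ for identical machines \cite{SSS}, and asymptotically for bin packing \cite{EL,FFG}. Even on unrelated machines, recourse $O_\eps(\log n)$ reduces the ratio from logarithmic to $2+\eps$ \cite{KLS}, following earlier work in \cite{GKS}. For VP, Berndt et al.\ \cite{BDGJK} obtain in polynomial time, for fixed $d$, the ratio $\ln(d+1)+0.807+\eps$ with amortized migration factor $O(1/\eps)$. The constant hidden in their analysis is at least linear in $d$. We are not aware of an earlier lower bound for VP or VS with recourse that grows with the dimension.

Our algorithm is an application of the binomial transform of Bentley and Saxe \cite{BS}, and similar merging schemes were used for dynamic coloring by Barba et al.\ \cite{Barba}. The main contribution is that no algorithm can do better. Lower bounds for restricted models of merging are known \cite{BS,Yi}, but a packing algorithm may move any item into any bin at any time. The known inputs for VP were not designed for this difficulty. In the coloring-based construction of \cite{BEL}, for instance, the offline bin of an item is fixed once and for all when its phase ends. We need the correct grouping of old items to become uncertain again and again.

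Several ingredients are borrowed. Components close to $1$ that are blocked by tiny ones come from \cite{ACKS}, and values with large multiplicative gaps are used in the adaptive constructions of \cite{BBDEL,BEL}. Encoding sets of conflicting items as components goes back to \cite{CK}. Restricting polynomials to lines through a point, together with a Johnson-type bound on the number of candidates, is standard in list decoding \cite{STV}.

We do not determine leading constants. The inputs of Section \ref{sec:vp} have exponentially many items and long numbers, so that section concerns recourse bounded in terms of $d$ alone.

\section{Preliminaries: packing by merging blocks}\label{sec:blocks}

The \emph{size} of an item is the sum of its components. The items of a feasible bin have total size at most $d$. Next Fit keeps one open bin, and replaces it when an item does not fit. Any two consecutive bins of Next Fit therefore have total size above $1$.

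\begin{lemma}\label{lem:merge}
Let $K,p\ge1$ and $s\ge0$ be integers with $\binom{p+s}{s+1}\ge2d$. An input that is known to fit into $K$ bins can be packed online into $pK$ bins, moving each item at most $s$ times.
\end{lemma}
\begin{proof}
The total size is at most $dK$, so Next Fit would open fewer than $2dK$ bins. Simulate it, and call the items of each successive group of $K$ of its bins a \emph{batch}. There are at most $2d$ batches. Divide the $pK$ available bins into $p$ \emph{blocks} of $K$ bins. A batch can be packed online into an empty block.

We define a procedure $P(p,s)$ that handles $\binom{p+s}{s+1}$ batches with $p$ blocks and at most $s$ moves per item. If $s=0$ or $p=1$, each batch gets its own block. Otherwise, run $P(p,s-1)$ on the first $\binom{p+s-1}{s}$ batches. When another batch begins, repack all the items of those batches into one block, which is possible since the whole input fits into $K$ bins. These items never move again. Then run $P(p-1,s)$ in the remaining blocks. The number of batches handled is $\binom{p+s-1}{s}+\binom{p+s-1}{s+1}=\binom{p+s}{s+1}$.
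\end{proof}

\begin{lemma}\label{lem:p}
The condition of Lemma \ref{lem:merge} holds for some $p=O(\rho(d,s))$.
\end{lemma}
\begin{proof}
Let $b=s+1$ and $u=b/\ln d$. If $u\le44$, take $p=\lceil b(2d)^{1/b}\rceil$ and use $\binom{p+s}{b}\ge(p/b)^b$. For $u\le1$ this value is clearly $O(\rho(d,s))$, and for $1<u\le44$ both $p$ and $\rho(d,s)$ are $\Theta(\ln d)$.

If $u>44$, let $x=4\ln d/\ln(eu)$ and $p=\lceil x\rceil+1$. The function $(1+b/x)^x$ increases with $x$, and $u/4\ge\sqrt{eu}$. Hence
\[
\binom{p+s}{s+1}=\binom{\lceil x\rceil+b}{\lceil x\rceil}\ge\Big(1+\frac bx\Big)^x\ge\Big(\frac u4\Big)^x\ge(eu)^{x/2}=d^2\ge2d.
\]
\end{proof}

The knowledge of $K$ is removed by doubling. For each power of two $K$, the items upon whose arrival the optimal cost lies in $(K/2,K]$ form a stage. We apply Lemma \ref{lem:merge} to each stage separately, and use at most $4p\cdot OPT$ bins in total.

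For VS, define a stage in the same way for each $\Lambda=2^i$, $i\in\Z$, using the optimal makespan. After division by $\Lambda$, the items of the stage fit into $m$ bins. Apply Lemma \ref{lem:merge} with $K=m$, and place the $j$th bin of every block on machine $j$. The stage adds at most $p\Lambda$ to each load, so the makespan is at most $4p\cdot OPT$. We have shown the following.

\begin{theorem}\label{thm:upper}
For all integers $d\ge2$ and $s\ge0$, both VP and VS have deterministic algorithms with absolute competitive ratio $O(\rho(d,s))$ that move each item at most $s$ times.
\end{theorem}

\section{The lower bound for vector packing}\label{sec:vp}

The offline bin of an item will be a word of $D$ digits, and phase $t$ of the input reveals digit $t$ of all earlier items. A bin that receives a new item can then keep only one of its old items in place. We turn this property into a bound on the number of moves by giving weights to items that have not moved for a long time.

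Let $D=\lfloor d/2\rfloor$, let $r\ge\max\{4,D^3\}$ be a large integer, and let $k=r^D$. Fix an algorithm with recourse $s$, and let $R$ be any number larger than its asymptotic competitive ratio.

\paragraph{The input.}
There are $D$ phases. Phase $j$ has one item $(j,x)$ for each \emph{label} $x\in\Z_r^D$, and its items arrive in lexicographic order of their labels. Let $v(x)\in\{0,\dots,k-1\}$ be the rank of $x$ in this order.

For $1\le j<t\le D$, choose $\sigma_{j,t}\in\Z_r$ uniformly and independently. Put $\sigma_{j,t}=0$ for $t\le j$. The \emph{class} of $(j,x)$ is the word $z\in\Z_r^D$ with $z_t=x_t+\sigma_{j,t}$. Each class has exactly one item in every phase.

Let $\eps_v=(D+1)^{v-k}/r$ for $0\le v<k$. Then $D\eps_v<1/r$ and $\eps_{v+1}>D\eps_v$. The vector of item $(l,x)$ is as follows.
\begin{itemize}
\item Components $2l-1$ and $2l$ are $1-D\eps_{v(x)}$ and $1-D\eps_{k-1-v(x)}$.
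\item Let $j<l$. The items of phase $j$ whose classes begin with $x_1,\dots,x_l$ are those whose labels begin with $x_1-\sigma_{j,1},\dots,x_l-\sigma_{j,l}$. Their ranks form an interval $[v^-,v^+]$. Components $2j-1$ and $2j$ are $\eps_{v^-}$ and $\eps_{k-1-v^+}$.
\item All other components are zero.
\end{itemize}
The class of $(l,x)$ itself begins with $x_1,\dots,x_l$. Note also that the vectors of phase $l$ depend only on the shifts $\sigma_{j,t}$ with $t\le l$.

\begin{lemma}\label{lem:fit}
At the end of every phase, $OPT=k$. A feasible bin has at most one item of each phase. If it has items of phases $j<l$, then their classes agree in the first $l$ digits.
\end{lemma}
\begin{proof}
Two items of phase $j$ both exceed $1/2$ in component $2j$, so they cannot share a bin. In particular, $OPT\ge k$.

Consider an item of phase $j$ with rank $v$ and an item of a later phase $l$, which defines the interval $[v^-,v^+]$ for phase $j$. If $v<v^-$, then $\eps_{v^-}>D\eps_v$, and the two items overflow component $2j-1$. If $v>v^+$, they overflow component $2j$ in the same way. This proves the last claim.

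Now consider one class, and let $v$ be the rank of its item in phase $j$. Its earlier items are zero in components $2j-1$ and $2j$, and each later item has $v^-\le v\le v^+$. The sum in component $2j-1$ is thus at most $1-D\eps_v+(D-1)\eps_v\le1$, and similarly for component $2j$. Every class fits into a bin, so $OPT\le k$.
\end{proof}

By taking $r$ large enough, we may assume that at the end of every phase the expected number of bins of the algorithm is at most $Rk$.

\paragraph{Old items in a bin.}
Call an item \emph{lucky} if, for some $t\le D$, it shares a bin at the end of phase $t-1$ with another item whose class has the same digit $t$. The packing at the end of phase $t-1$ is independent of the shifts $\sigma_{j,t}$, and the items of a bin come from distinct phases. So each of the fewer than $D$ other items in the bin has the same digit $t$ with probability $1/r$. Every item is therefore lucky with probability at most $D^2/r$.

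\begin{lemma}\label{lem:old}
Consider a bin at the end of some phase, and let $l$ be the latest phase to which one of its items belongs. Among its items that are not lucky, at most one was last packed or moved before phase $l$.
\end{lemma}
\begin{proof}
Two items that were last packed or moved before phase $l$ were together in this bin at the end of phase $l-1$. By Lemma \ref{lem:fit}, the classes of both have the same digit $l$ as the class of the bin's item of phase $l$. So both are lucky.
\end{proof}

\paragraph{Weights.}
Fix a real $g>1$. Let time $T$ run over the real interval $[1,D+1)$, where the packing at time $T$ is the one at the end of phase $\lfloor T\rfloor$. At time $T$, an item of phase $j\le T$ has \emph{age} $a=T-j+1$. Let $\tau\le\lfloor T\rfloor$ be the last phase in which it was packed or moved, and let $y=\tau-j+1$. Its \emph{weight} is $1/a$ if $a\ge gy$ and it is not lucky. Otherwise its weight is zero.

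\begin{lemma}\label{lem:bin}
At any time, the total weight in a bin is at most $2\ln\frac{g}{g-1}$.
\end{lemma}
\begin{proof}
Define $l$ as in Lemma \ref{lem:old}. At most one item of positive weight has $\tau<l$, and its weight is at most $1/g\le\ln\frac g{g-1}$.

Let $h=T-l$. For any other item of positive weight, of phase $j$, let $i=l-j+1$. These numbers $i$ are distinct positive integers. The item has $a=h+i$ and $y\ge i$, so $h+i\ge gi$, that is, $i\le h/(g-1)$. The total weight of these items is at most
\[
\sum_{1\le i\le h/(g-1)}\frac1{h+i}\le\ln\Big(1+\frac1{g-1}\Big)=\ln\frac g{g-1}.
\]
\end{proof}

\begin{lemma}\label{lem:item}
Suppose that an item of phase $j$ is not lucky and is moved $w$ times in total. Then the integral of its weight over time is at least $\ln(D-j+2)-(w+1)\ln g$.
\end{lemma}
\begin{proof}
Its age runs over $[1,D-j+2)$, and the integral of $1/a$ over this range is $\ln(D-j+2)$. Since $a\ge y$ always holds, the weight is zero only when $a\in[y,gy)$. The number $y$ takes at most $w+1$ values, and the integral of $1/a$ over each such interval is $\ln g$.
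\end{proof}

\paragraph{Deriving the bound.}
Let $W$ be the expected integral of the total weight, divided by the number $kD$ of items. Lemma \ref{lem:bin} gives
\begin{equation}\label{eq:W}
W\le2R\ln\frac g{g-1}.
\end{equation}
For a lucky item, the bound of Lemma \ref{lem:item} fails by at most $\ln(D+1)\le D$. This changes the average by at most $D^3/r\le1$. The average of $\ln(D-j+2)$ over $j$ is at least $\ln D-1$, and the expected average of $w$ is at most $s$. With $b=s+1$ we get $W\ge\ln D-2-b\ln g$. Since $D\ge d/3$, it follows that for every $g>1$,
\begin{equation}\label{eq:main}
2R\ln\frac g{g-1}+b\ln g\ \ge\ \ln d-3.1 .
\end{equation}
We may assume $d\ge500$, since otherwise $\rho(d,s)=O(1)$.

If $b\le(\ln d)/5$, take $g=d^{1/b}/e^4\ge e$. Then $\ln\frac g{g-1}\le2/g$, and (\ref{eq:main}) gives $4R/g\ge4b-3.1\ge0.9b$. Thus $R=\Omega(b\,d^{1/b})$.

If $b>(\ln d)/5$, take $\ln g=(\ln d)/(10b)<1/2$. Then $1-1/g\ge(\ln g)/2$, and (\ref{eq:main}) gives
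\[
2R\ln\frac{20b}{\ln d}\ \ge\ 0.9\ln d-3.1\ \ge\ 0.4\ln d .
\]
For $b\le\ln d$ this shows $R=\Omega(\ln d)$, while $\rho(d,s)\le e^5\ln d$. For $b>\ln d$ we have $\ln(20b/\ln d)\le3\ln(eb/\ln d)$. Together with $R\ge1$, this again gives $R=\Omega(\rho(d,s))$.

\paragraph{Fractional recourse.}
Now fix a real $s\ge0$, and let $b=\lfloor s\rfloor+1$ and $\theta=1-s/b>0$. The expected fraction of items that move $b$ times or more is at most $1-\theta$. At most a fraction $\theta/4$ of the items have $D-j+2<\theta D/4$. For large $r$, the expected fraction of lucky items is at most $\theta/4$ as well.

Take $g=(\theta D/(4e))^{1/b}$, which is at least $2$ for large $d$. By Lemma \ref{lem:item}, the integral of the weight of each remaining item is at least $1$. Hence $W\ge\theta/2$, and (\ref{eq:W}) gives $R\ge\theta g/8$.

Finally, say that an algorithm has \emph{migration factor} $s$ if the expected total size of its moves is at most $s$ times the total size of the items that arrived. This is the amortized form of the measure of \cite{SSS}. All our items have size $2\pm O(1/r)$, so on our inputs such an algorithm has recourse $s+O(1/r)$, and the same bounds follow as $r\to\infty$. The algorithm of Theorem \ref{thm:upper} has migration factor $s$. We summarize this section as follows.

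\begin{theorem}\label{thm:vp}
For all integers $d\ge2$ and $s\ge0$, both $\Asym(d,s)$ and $\Abs(d,s)$ are $\Theta(\rho(d,s))$, with absolute constants. For every fixed real $s\ge0$, $\Asym(d,s)=\Theta(d^{1/(\lfloor s\rfloor+1)})$. Both statements also hold with migration factor $s$ in place of recourse $s$.
\end{theorem}

\section{A lower bound for vector scheduling}\label{sec:vs}

The previous input is useless for VS, because it overloads a wrongly filled bin only by a factor of two. Here we must put many items of one machine in conflict in a single component.

The input is recursive. A group of old items is followed by $g$ smaller inputs, each of which tests the old items against a new random value. An algorithm with recourse much smaller than $g$ leaves most old items in place during most tests, and its load then grows with each level of the recursion. The tests use polynomials, so that an item with a short label can be tested many times.

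Fix integers $c\ge1$ and $s\ge0$, and assume that some algorithm has recourse $s$ and competitive ratio at most $c$ in the dimension of the input below. We will reach a contradiction.

\paragraph{Parameters.}
Let $q=4c$, $L=5q$ and $\eps=1/(6L)$. Let $h\ge2$ and $\mu\ge1$ be integers with $g:=h^\mu\ge4s+4$, to be chosen later, and let $\Delta=\mu h$. Let $Q$ be the smallest prime larger than $2q^2\Delta/\eps^4$, so that $Q=O(L^6\Delta)$. Let $\F$ be the field with $Q$ elements, and let $\F^*=\F\setminus\{0\}$.

A \emph{class} is a tuple $(G_1,\dots,G_L)$ of univariate polynomials over $\F$, each of degree less than $\Delta$. The number of machines is the number of classes, $m=Q^{\Delta L}$.

\paragraph{The order of the input.}
Let $E=\{0,\dots,h-1\}^\mu\subseteq\F^\mu$, so that $|E|=g$. Consider the tree whose nodes of \emph{level} $a\in\{1,\dots,L\}$ are the sequences $\nu=(e_1,\dots,e_{a-1})$ of elements of $E$. For each node $\nu$, choose the values $f_\nu(e)\in\F$, $e\in E$, uniformly and independently. Extend $f_\nu$ to the unique polynomial on $\F^\mu$ of degree less than $h$ in each variable. Its total degree is less than $\Delta$.

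The input visits the nodes in a fixed preorder. At a node $\nu=(e_1,\dots,e_{a-1})$ it presents, in a fixed order, one \emph{slot} for every choice of
\begin{itemize}
\item directions $v_1,\dots,v_{a-1}\in\F^\mu$,
\item a point $(u,y)\in\F^*\times\F^\mu$, and
\item a copy number in $\Z_{M_a}$, where $M_a=(gQ^\mu)^{L-a}$.
\end{itemize}
Every level thus has the same number $S=(gQ^\mu)^{L-1}(Q-1)Q^\mu$ of slots. A slot contains one item of each class, so $n=LSm$.

Write $\nu_i=(e_1,\dots,e_{i-1})$. In the slot above, the item of class $(G_1,\dots,G_L)$ has the \emph{value} $f_\nu(y)+uG_a(u)$. For each $i<a$ it also has the \emph{claim}
\[
P_i(X)=f_{\nu_i}(e_i+Xv_i)+XG_i(X),
\]
a polynomial of degree at most $\Delta$. The claims and the value form its \emph{label}. The items of a slot arrive in lexicographic order of their labels, and the vector of an item will depend only on its slot and label.

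As the class varies, the value runs over $\F$. Independently, each $P_i$ runs over all polynomials of degree at most $\Delta$ with constant term $f_{\nu_i}(e_i)$. All these labels occur equally often. So the sequence of labels in a slot depends only on those constant terms. It follows that \emph{the input before the visit to the child $(\nu,e)$ is independent of $f_\nu(e)$.}

\paragraph{The vectors.}
A \emph{chain} consists of a triple $(e_a,v_a,u_a)\in E\times\F^\mu\times\F^*$ for each $a=1,\dots,L$, and a number $\xi\in\Z_{M_1}$. It defines slots $S_1,\dots,S_L$. The slot $S_a$ is at node $\nu_a=(e_1,\dots,e_{a-1})$, with directions $v_1,\dots,v_{a-1}$, point $(u_a,e_a+u_av_a)$, and copy number $\xi\bmod M_a$. Observe that if $a<b$, and $I\in S_a$ and $J\in S_b$ have the same class, then the claim $P_a$ of $J$ evaluated at $u_a$ equals the value of $I$.

There are two kinds of components.
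\begin{itemize}
\item Each slot has a component that is $1$ on its items and $0$ on all others.
\item There is a component for each chain and each choice of sets $Y_1,\dots,Y_L\subseteq\F$ with $\sum_a|Y_a|\le q+1$. An item has $1$ in it if the item belongs to some $S_b$, its value is in $Y_b$, and $P_a(u_a)\notin Y_a$ for all $a<b$. All other items have $0$.
\end{itemize}

\begin{lemma}\label{lem:opt}
Every non-empty prefix of the input has optimal makespan $1$. The dimension is at most $Q^{8\mu L}$, and $n\le Q^{(8+h)\mu L}$.
\end{lemma}
\begin{proof}
Give each class its own machine. A class has one item in each slot. In a component of the second kind, the observation above shows that the item of the class in $S_b$ has $1$ only if $b$ is the first index for which the value of the class's item in $S_b$ lies in $Y_b$. So every load is at most $1$.

Since $g\le Q^\mu$, there are at most $(gQ^{\mu+1})^{2L}\le Q^{6\mu L}$ chains. Every slot belongs to a chain, so there are at most $LQ^{6\mu L}$ slots. There are at most $(LQ+1)^{q+1}\le Q^L$ choices of the sets $Y_a$. Both bounds follow.
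\end{proof}

\paragraph{The schedule along a random chain.}
Choose a chain uniformly at random, independently of the input and of the algorithm. This choice is made only for the analysis. The chain \emph{ends} when all slots of the node $\nu_L$ have been presented. Let $\mathcal E$ be the event that the makespan is at most $q$ at that moment. By Lemma \ref{lem:opt} and Markov's inequality, $\Pr[\mathcal E]\ge3/4$.

For $a<L$, an item of $S_a$ is \emph{restless} if it is moved while the subtree of $\nu_{a+1}$ is being presented. For $a<b$, an item $J\in S_b$ is \emph{matched at level $a$} if, when the chain ends, its machine holds an item of $S_a$ that is not restless and whose value equals the claim $P_a$ of $J$ evaluated at $u_a$. An item of $S_1\cup\dots\cup S_L$ is a \emph{survivor} if it is neither restless nor matched at any level.

\begin{lemma}\label{lem:surv}
If $\mathcal E$ occurs, there are at most $qm$ survivors.
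\end{lemma}
\begin{proof}
Otherwise some machine holds $q+1$ survivors when the chain ends. Let $Y_a$ be the set of values of those among them that lie in $S_a$. None of them is restless or matched, so all of them have $1$ in the component of this chain and these sets. The load of the machine exceeds $q$.
\end{proof}

\begin{lemma}\label{lem:rest}
The expected number of restless items is at most $Lm/4$.
\end{lemma}
\begin{proof}
Whatever $e_a$ is, the point $(u_a,e_a+u_av_a)$ is uniform. Hence $S_a$ is a uniformly random slot of level $a$, and it is independent of $e_a$. The subtrees of the $g$ children of $\nu_a$ are presented in disjoint intervals of time. So an item that moves $w$ times in total lies in the chain and is restless with probability at most $w/(Sg)$. Summing over all items gives at most $sn/(Sg)=sLm/g\le Lm/4$ in expectation.
\end{proof}

\begin{lemma}\label{lem:match}
Let $a<b$, and let $Z$ be the number of items of $S_b$ that are matched at level $a$. Then $\mathbb E[Z\cdot\mathbf 1_{\mathcal E}]\le3\eps m$.
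\end{lemma}
\begin{proof}
Fix the whole chain except for $u_a$. This fixes the slot $S_b$, the node $\nu_{a+1}$, and the moment at which the chain ends. It leaves $Q-1$ possibilities $S_a^u$ for the slot $S_a$, one for each $u\in\F^*$.

Consider the schedule just before the visit to $\nu_{a+1}$. For a given machine, let $\Lambda_u$ be the set of values of its items from $S_a^u$. Call the machine \emph{crowded} if $\sum_u|\Lambda_u|>(q/\eps)(Q-1)$. These slots have $(Q-1)m$ items in total, so at most $\eps m/q$ machines are crowded. Call a polynomial $P$ of degree at most $\Delta$ \emph{close} to the machine if $P(u)\in\Lambda_u$ for at least $\eps(Q-1)$ values of $u$.

A machine that is not crowded has fewer than $N=2q/\eps^2$ close polynomials. Indeed, two distinct polynomials agree in at most $\Delta$ points, and $\binom N2\Delta<Q-1$ by the choice of $Q$. With $N$ close polynomials, inclusion and exclusion would give
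\[
\sum_u|\Lambda_u|\ \ge\ N\eps(Q-1)-\binom N2\Delta\ >\ \frac q\eps(Q-1).
\]

Call a machine \emph{dangerous} if it is crowded, or if it has a close polynomial with constant term $f_{\nu_a}(e_a)$. This constant term is uniform and independent of the schedule under consideration. So the expected number of dangerous machines is at most $\eps m/q+mN/Q\le2\eps m/q$. If $\mathcal E$ occurs, the component of the slot $S_b$ shows that each machine holds at most $q$ items of $S_b$ when the chain ends. The items on dangerous machines therefore contribute at most $2\eps m$ to the expectation.

Now let $J\in S_b$ be on a machine that is not dangerous when the chain ends. Its claim $P_a$ has constant term $f_{\nu_a}(e_a)$, so $P_a$ is not close to this machine. If $J$ is matched at level $a$, then the matching item is not restless, so it was on this machine before the visit to $\nu_{a+1}$. This implies $P_a(u_a)\in\Lambda_{u_a}$. Neither $P_a$ nor the machine depends on $u_a$, so this happens with probability less than $\eps$ over the choice of $u_a$. These items contribute at most $\eps m$.
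\end{proof}

\paragraph{Deriving the bound.}
The slots of a chain contain $Lm$ items. By Lemmas \ref{lem:rest} and \ref{lem:match}, the expected number of survivors, counted only when $\mathcal E$ occurs, is at least
\[
\frac34Lm-\frac14Lm-\binom L2\,3\eps m\ \ge\ \frac14Lm\ >\ qm .
\]
This contradicts Lemma \ref{lem:surv}. So no algorithm with recourse $s$ is $c$-competitive in dimension $Q^{8\mu L}$ or more. The recourse bound was used only for complete inputs of the construction.

Take $h=L+\lceil\log_2(4s+4)\rceil$ and $\mu=\lceil\log_h(4s+4)\rceil$. Then $\mu\le h$, so $\ln Q=O(\ln h)$, and $\mu\ln h\le\ln(4s+4)+\ln h$. The logarithm of the dimension is therefore at most
\begin{equation}\label{eq:dim}
8\mu L\ln Q=O\big(c\ln(s+c+1)\big).
\end{equation}
Consequently, every $c$-competitive algorithm with recourse $s$ in dimension $d\ge16$ has $\ln d=O(c\ln(s+c+1))$. Either $c>\ln d$, or $\ln(s+c+1)\le2\ln(s+\ln d)$. In both cases $c=\Omega(\ln d/\ln(s+\ln d))$.

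For the matching upper bound when $s\le\ln^2d$, we use the result of Im et al.\ \cite[Theorem 1]{IKKP} that VS on identical machines has an $O(\log d/\log\log d)$-competitive algorithm without moves. When $s>\ln^2d$, we have $(s+1)/\ln d\ge\sqrt s$, so Theorem \ref{thm:upper} gives the ratio $O(1+\ln d/\ln(s+\ln d))$.

It remains to express the recourse in terms of $n$. Fix $C\ge1$. For large $d$, take $s=\lceil(\ln d)^{3C}\rceil$ and $c=\lfloor\gamma\ln d/\ln\ln d\rfloor$, where $\gamma>0$ is small enough in terms of $C$ for (\ref{eq:dim}) to be at most $\ln d$. Then $h=O(\ln d)$, and Lemma \ref{lem:opt} gives $\ln n=O(\ln^2d)$. Since $m\le n$, we have $\ln^C(nmd)\le s$ on our inputs.

Alternatively, fix $c$, take $h=2$ and $s=2^{\mu-2}-1$, and let $\mu$ grow. Then $\ln Q=\Theta(\ln\mu)$ and $\ln n=\Theta(\mu\ln\mu)$, so $s=n^{\Omega(1/\log\log n)}$. The dimension is at most $Q^{8\mu L}=m^4\le n^4$. We have proved the following theorem.

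\begin{theorem}\label{thm:vs}
For all integers $d\ge16$ and $s\ge0$,
\[
\Sched(d,s)=\Theta\Big(1+\frac{\log d}{\log(s+\log d)}\Big),
\]
with absolute constants. For every fixed $C$, a randomized algorithm for VS with recourse $\ln^C(nmd)$ has competitive ratio $\Omega(\log d/\log\log d)$. For every fixed $c$, a randomized algorithm that is $c$-competitive in all dimensions needs recourse $n^{\Omega(1/\log\log n)}$ for infinitely many $n$, on inputs with $d\le n^4$. All these lower bounds hold for $0/1$ vectors.
\end{theorem}

\section{The case of departing items}\label{sec:dep}

We return to VP, and let items depart as well as arrive. Now $OPT$ denotes the optimal cost for the items currently present. We show that departures need only an arbitrarily small addition to the migration factor. Keeping departed items in the accounts until a global rebuild is also the approach of \cite{FFG,BDGJK}.

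Fix an integer $s\ge0$ and $0<\eps\le1/2$, and let $\gamma=(d/\eps)^{1/(s+1)}$. The bins are divided into levels $0,\dots,s$, and each level has a \emph{credit}. An inserted item is packed into level $0$ by Next Fit, and its size is added to the credit of that level. A departure changes no credit and frees no space, and bins that become empty still count. After each event, the algorithm applies two rules in the following order.
\begin{enumerate}
\item If the total size of the items present is less than $\eps$ times the total credit, it restarts. All bins and credits are discarded, and the items present are inserted again.
\item For $\ell=0,\dots,s-1$ in turn, if level $\ell$ has more than $\gamma\cdot OPT$ bins, its items that are still present are repacked into at most $OPT$ new bins. These bins, and the whole credit of level $\ell$, pass to level $\ell+1$.
\end{enumerate}

If level $0$ has at least two bins, its credit is at least $1/3$ per bin, by the property of Next Fit. Rule 2 applies only to a level with at least two bins, and it divides their number by at least $\gamma$. By induction, each level $\ell\ge1$ has credit at least $\gamma^\ell/3$ per bin. By Rule 1, the total credit is at most $d\cdot OPT/\eps$. So level $s$ has at most $3d\cdot OPT/(\eps\gamma^s)=3\gamma\cdot OPT$ bins. Each of the other $s$ levels has at most $\gamma\cdot OPT$ bins.

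Let $A$ be the total size of the arrivals, and let $X$ be the total size of all insertions, including those made by restarts. A restart inserts less than $\eps$ times the credit that it discards. Hence restarts insert at most $\eps X$ in total, and $X\le A/(1-\eps)$. Each insertion is followed by at most $s$ moves of the item under Rule 2, so the total size of all moves is at most $(s+\eps)X$. The lower bound of Theorem \ref{thm:vp} needs no departures, and we obtain our last result.

\begin{theorem}
VP with departures has a deterministic algorithm with absolute competitive ratio $(s+3)(d/\eps)^{1/(s+1)}$ and migration factor $(s+\eps)/(1-\eps)$. Thus, for every fixed non-integer migration factor $\beta>0$, the best absolute and asymptotic competitive ratios are $\Theta(d^{1/\lceil\beta\rceil})$.
\end{theorem}

\end{document}
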